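\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cov}{\mathcal{C}}

\title{Closure Testing PDF Fits Beyond the Linear Approximation:\\
Coverage Guarantees for the MSHT and Neural Net Approaches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We present a closure test that gives a proven lower bound on the coverage of PDF uncertainties, for any observable and at all confidence levels at once. It needs no linearity, no Gaussian distribution of the fitted PDFs and no assumption that the parameterisation contains the input. For a fixed parameterisation, we identify a non--linear form of the $\Delta\chi^2=T^2$ criterion whose coverage is at least $\Phi(T-b)-\Phi(-T-b)$, where $\Phi(b)$ is the probability that a fit falls below the input. The bound is sharp and independent of the number of parameters. If the input lies in the central 68\% of 100 fluctuated fits, as the MSHT closure test indicates in the data region, then $T^2=3.3$ certifies 68\% coverage and $T^2=10$ certifies 96.7\%. For an even split these become $T^2=1.08$ and 99.78\%. We also prove a coverage bound for Monte Carlo replicas with an arbitrary fitting algorithm, neural nets included. This replaces the usual nested closure test by a single ensemble of fits.
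\end{abstract}

\section{Introduction}

\noindent Parton distribution functions (PDFs) now limit the precision of many LHC measurements, and their quoted uncertainties depend noticeably on the fitting method. Closure tests, in which pseudodata from a known input are fitted, are the standard check on these uncertainties. Harland-Lang, Cridge and Thorne~\cite{Proc,Long} performed the first global test of the MSHT20 parameterisation~\cite{MSHT20}, see also~\cite{MSHT26}. They observed that the Hessian error is stable and matches the spread of 100 fluctuated fits, and inferred a coverage near 68\% in the data region. This inference concerns one confidence level, one input and the region where the matching is seen. The NNPDF tests~\cite{NNPDF40,Barontini} are nested, with 25 sets of 100 replicas in~\cite{Barontini}, and their main estimators average over many data points.

The obstacle to a general statement is that PDF fits are non--linear. Replicas then depart from the Bayesian posterior~\cite{Critical}, by an amount recently computed at leading order~\cite{Costantini}, and positivity alone can make $\Delta\chi^2$ intervals undercover~\cite{Batlle}. Exact guarantees exist, but at a price. Hartley's regions~\cite{Hartley} use one degree of freedom per parameter, giving $T^2\approx56$ at 68\% for the 52 MSHT20 parameters. The bounds of~\cite{AM} require a bound on the curvature of the model. The HulC method~\cite{HulC} needs only the median bias of an estimator, but requires independent repetitions of the estimate, obtained by splitting the data.

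The aim of this study is to show that the median bias alone controls the coverage of bands built from the full dataset, with no loss at all in the linear case. The geometric picture goes back to Efron and Tibshirani~\cite{Efron,Regions}, and probing a fit at a second noise level to Shimodaira~\cite{Shimodaira}, who work with asymptotic expansions for smooth problems. We instead use two known exact tools: Gaussian isoperimetry~\cite{Iso}, also applied recently to the winner's curse~\cite{Winner}, and the Lipschitz property behind randomised smoothing~\cite{Cohen,Salman}. To our knowledge the resulting coverage bounds are new. All results are analytic, and no new fits are performed.

\section{Closure Testing the MSHT Framework Without Linearisation}

\noindent We use coordinates in which the covariance matrix of the fit, held fixed as in the $t_0$ prescription, is the identity. For data $y\in\mathbb{R}^N$ and parameters $\theta\in\Theta\subseteq\mathbb{R}^p$,
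\begin{equation}
\chi^2(\theta;y)=\|y-t(\theta)\|^2+R(\theta)\;,
\end{equation}
where $t$ is the theory prediction and $R$ is any penalty, for example for positivity. The fit returns $\hat\theta(y,\omega)$, where $\omega$ is an independent random seed. Let $O(\theta)$ be any real observable, such as a PDF at given $x$ and $Q^2$ or a cross section, and let $c$ be its value for the input PDFs. We write $\hat O=O(\hat\theta)$ and assume that it is measurable.

In the standard fluctuated test $y=\mu+G$, where $\mu$ is the prediction of the input and $G$ is a standard normal vector. More generally we allow $y$ to be any $\kappa$--Lipschitz function of $G$. This includes arbitrary fixed tensions between data and theory, and any Gaussian noise whose true covariance is at most $\kappa^2$ times the assumed one. We take the standard case, with $\kappa=1$, unless $\kappa$ appears explicitly.

With $\Phi$ and $\phi$ the standard normal distribution function and density, define the median bias $b$ and the function $\cov_T$ by
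\begin{equation}
\Phi(b)=\PP(\hat O\le c)\;,\qquad \cov_T(b)=\Phi(T-b)-\Phi(-T-b)\;.
\end{equation}
For $T>0$, $\cov_T(b)$ is even and decreasing in $|b|$, and $\cov_T(0)$ is the nominal coverage, 68.27\% at $T=1$.

Let $F(y)$ be any set that contains the possible outcomes of a fit to $y$, such as the stationary points or the global minima of the $\chi^2$. We collect the outcomes that can be reached by moving the data a distance of at most $T$,
\begin{equation}
E_T(y)=\bigcup_{\|y'-y\|\le T}F(y')\;.
\end{equation}
The \emph{band} of a parameter region is the closed interval from the infimum to the supremum of $O$ over it, as in a Lagrange multiplier scan.

\begin{theorem}\label{th:main}
For every fit, observable, input and $T>0$, the band of $E_T(y)$, and hence of any region containing it, includes $c$ with probability at least $\cov_{T/\kappa}(b)$. For every finite $b$ there is a fit for which equality holds.
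\end{theorem}

\begin{proof}
Write $A^r$ for the open $r$--neighbourhood of a Borel set $A$. The Gaussian isoperimetric inequality~\cite{Iso} states that, in any dimension, $\PP(G\in A)\ge\Phi(a)$ implies $\PP(G\in A^r)\ge\Phi(a+r)$. Applying this to the preimage of $A$ under the map $G\mapsto y$ gives
\begin{equation}\label{eq:iso}
\PP(y\in A)\ge\Phi(a)\quad\Longrightarrow\quad\PP(y\in A^r)\ge\Phi(a+r/\kappa)\;.
\end{equation}
We may take $b$ finite, since the bound is otherwise zero. Let
\begin{equation}\label{eq:h}
h(y)=\PP_\omega\big(\hat O(y,\omega)\le c\big)\;,\qquad A_-=\{h>0\}\;,\qquad A_+=\{h<1\}\;.
\end{equation}
Then $\PP(y\in A_-)\ge\EE h=\Phi(b)$ and $\PP(y\in A_+)\ge\EE(1-h)=\Phi(-b)$. If $y\in A_-^T$, then $E_T(y)$ contains a point with $O\le c$. If $y\in A_+^T$, it contains a point with $O>c$. The band includes $c$ when both hold, and by \eqref{eq:iso} this has probability at least
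\[
1-\Phi(-b-T/\kappa)-\Phi(b-T/\kappa)=\cov_{T/\kappa}(b)\;.
\]
For equality, take $y=\mu+\kappa G$, $F(y)=\{\hat\theta(y)\}$ and a linear fit with $\hat O=c+w\cdot(y-\mu)-\kappa b\|w\|$, $w\neq0$. The band is $\hat O\pm T\|w\|$, whose coverage is $\cov_{T/\kappa}(b)$.
\end{proof}

The region $E_T$ can be found, or enclosed, without refitting any displaced data. We write $\Delta\chi^2(\theta)=\chi^2(\theta;y)-\chi^2(\hat\theta;y)$.

\begin{proposition}\label{pr:regions}
\emph{(a)} Let $\Theta$ be open, $t$ and $R$ differentiable, and $F(y)$ the set of stationary points. With $J=\partial t/\partial\theta$ and $v=\frac12\nabla_\theta\chi^2(\theta;y)$, both evaluated at $\theta$,
\begin{equation}\label{eq:S}
E_T(y)=\{\theta:\,S(\theta;y)\le T^2\}\;,\qquad S(\theta;y)=v^{\top}(J^{\top}J)^{-1}v\;.
\end{equation}
If $J^\top J$ is singular, $S$ means $\min\{\|\delta\|^2:J^\top\delta=v\}$, taken as infinite if there is no solution.

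\emph{(b)} Let $F(y)$ be the set of global minima. Then $\Delta\chi^2(\theta)\le2T\|t(\theta)-t(\hat\theta)\|$ on $E_T(y)$.

\emph{(c)} In case (b), suppose that for some $\lambda>0$, all $y'$, all $\theta'\in F(y')$ and all $\theta\in\Theta$,
\begin{equation}\label{eq:growth}
\chi^2(\theta;y')-\chi^2(\theta';y')\ge\lambda\|t(\theta)-t(\theta')\|^2\;.
\end{equation}
Then $\Delta\chi^2\le T^2/\lambda$ on $E_T(y)$. If $t$ is affine and $\Theta$ and $R$ are convex, \eqref{eq:growth} holds with $\lambda=1$.
\end{proposition}

\begin{proof}
We have $\frac12\nabla_\theta\chi^2(\theta;y+\delta)=v-J^\top\delta$. Hence $\theta$ is stationary for $y+\delta$ exactly when $J^\top\delta=v$, and the smallest such $\|\delta\|^2$ is $S$. This proves (a).

Next let $\theta\in F(y')$ with $\|y'-y\|\le T$, and put $\rho=\|t(\theta)-t(\hat\theta)\|$. Expanding the squares,
\[
\Delta\chi^2(\theta)=\big[\chi^2(\theta;y')-\chi^2(\hat\theta;y')\big]+2(y'-y)\cdot\big(t(\theta)-t(\hat\theta)\big)\;.
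\]
The last term is at most $2T\rho$ and the bracket is non--positive, which gives (b). Under \eqref{eq:growth} the bracket is at most $-\lambda\rho^2$, and $2T\rho-\lambda\rho^2\le T^2/\lambda$.

In the convex case, $\chi^2(\theta;y')-\|t(\theta)-t(\theta')\|^2$ is $R$ plus an affine function, and so is convex. Its directional derivatives at $\theta'$ are those of the $\chi^2$. It is therefore minimised at $\theta'$, which is \eqref{eq:growth} with $\lambda=1$.
\end{proof}

Part (a) applies to the MSHT fit with its free exponents, sum rules and hadronic data, and it allows the minimiser to end in a local minimum. The quantity $S$ is the score statistic used in~\cite{Hartley}, now with the threshold for one degree of freedom in place of $p$. For a linear fit with $R=0$ we have $S=\Delta\chi^2$, so the textbook band is recovered exactly. If the minimiser only achieves $S\le\eta^2$, the triangle inequality shows that it suffices to replace $T$ by $T+\eta$ in the threshold. When global minima are found, condition (b) can be imposed as well to discard distant stationary points.

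Part (c) concerns the ordinary $\Delta\chi^2\le T^2$ band of a linear fit with positivity. The Burrus conjecture, that such bands always have nominal coverage, was refuted in~\cite{Batlle}. We see that their coverage is at least $\cov_T(b)$ in every dimension, so that median bias is the only way in which the conjecture can fail.

Without convexity, no such bound holds for $\Delta\chi^2$. Take $t(\theta)=L(\cos\theta,\sin\theta)$, $\mu=0$, $O=\cos\theta$ and $c=0$, for which $b=0$ by symmetry. The $\Delta\chi^2\le T^2$ band covers only if $2L(\|y\|-|y_2|)\le T^2$, and the probability of this vanishes as $L\to\infty$. The band of $E_T$ covers whenever $|y_1|<T$.

\begin{table}
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{ccccccc}\hline
&&&\multicolumn{3}{c}{Coverage (\%) at least}&Sufficient $T^2$\\
$|k-50|\le$&$\bar q$&$\bar b$&$T^2=1$&$T^2=4$&$T^2=10$&for 68.27\%\\\hline
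0 &0.602&0.26&66.6&94.7&99.78&1.08\\
5 &0.650&0.39&64.6&93.7&99.70&1.17\\
10&0.697&0.52&62.0&92.4&99.57&1.30\\
20&0.788&0.80&54.3&88.2&99.08&1.76\\
34&0.906&1.32&36.4&75.1&96.72&3.24\\\hline
\end{tabular}
\caption{\sf\footnotesize Coverage certified by Theorem~\ref{th:main} when $k$ of 100 fluctuated fits lie at or below the input. Here $\bar q$ is the Clopper--Pearson limit on $\Phi(|b|)$ and $\bar b$ the corresponding limit on $|b|$, both rounded up. For any one observable the certificate holds at 95\% confidence, simultaneously for all $T$.}
\label{tab:cert}
\end{table}

We now turn to the closure test itself. Among $n$ independent fluctuated fits, the number $k$ with $\hat O\le c$ is binomial with probability $\Phi(b)$. An exact binomial interval~\cite{CP} gives $|b|\le\bar b$, and hence a coverage of at least $\cov_T(\bar b)$ for every $T$. No error band has to be computed in the test. The result for $n=100$ is shown in Table~\ref{tab:cert}.

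This is considerably stronger than counting how often the band covers. Since
\begin{equation}\label{eq:quad}
\cov_T(b)=e^{-b^2/2}\int_{-T}^{T}\phi(s)\cosh(bs)\,{\rm d}s\;\ge\;e^{-b^2/2}\,\cov_T(0)\;,
\end{equation}
the certified coverage of a fit with $b=0$ approaches the nominal value as $1/n$, whereas a direct count converges as $1/\sqrt n$. With 100 fits, 68 direct successes certify only about 59\% at 95\% confidence, and even 100 successes certify only $0.05^{1/100}\approx97\%$. By contrast, the first row of the table bounds the probability that the $T=5$ band misses by $\Phi(-4.74)+\Phi(-5.26)<1.2\times10^{-6}$. A direct count would need over two million fits to show this.

In the data region, Ref.~\cite{Proc} finds that the input differs from the unfluctuated fit by about a tenth of the $T^2=1$ error, and that the 68\% range of its 100 fits is close to that error band. We do not have the individual counts $k$, but these findings indicate that the input is inside the central 68\% of the ensemble, $|k-50|\le34$. Wherever this is so, and provided the fits converge, the last row applies to the band \eqref{eq:S}. Thus for consistent data and this input, $T^2=3.3$ accounts for all parameterisation bias and all non--linearity together. The counts themselves would select the appropriate row, and would do so equally in the extrapolation region.

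The test also extends beyond a single input. Draw the input from any ensemble, such as a set of NNPDF replicas, and make two independent fluctuated fits for each draw. Let $\pi$ be the probability that exactly one of the two has $\hat O\le c$. The coverage averaged over the ensemble then satisfies
\begin{equation}
\PP(c\in\text{band})\ge2\pi\,\cov_T(0)\;,
\end{equation}
which is nominal when $\pi=\frac12$. To prove this, note that $(2\Phi(b)-1)^2$ is the Gaussian measure of the square $[-|b|,|b|]^2$, which contains a disc of measure $1-e^{-b^2/2}$. Hence $e^{-b^2/2}\ge4\Phi(b)\Phi(-b)$. We insert this in \eqref{eq:quad} and average, using $\pi=\EE[2\Phi(b)\Phi(-b)]$.

\section{A Direct Comparison to the Replica Approach}

\noindent We next consider uncertainties defined by replicas, $\hat O(y+G',\omega)$, where $G'$ is an independent standard normal vector. The algorithm is arbitrary, provided that it sees the data only through the replica $y+G'$. It may be the MSHT fit, or a neural net with random initialisation, a training/validation split and early stopping. Selection criteria that refer to the central data or to other replicas are not included. With $h$ as in \eqref{eq:h}, define the pull $z$ by
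\begin{equation}
\Phi(z(y))=u(y)=\EE_{G'}\,h(y+G')\;,
\end{equation}
so that $u$ is the fraction of replicas at or below $c$. The $T\sigma$ replica band runs from the lower $\Phi(-T)$ quantile to the upper $\Phi(T)$ quantile of the replicas. It includes $c$ whenever $|z(y)|\le T$.

The unfluctuated and fluctuated tests cannot validate this band. Take $\mu=0$, $c=0$ and $\hat O=y_1+\ell(\|y\|^2/N)$, with $\ell=0$ below $4/3$ and $\ell=L$ above $5/3$. The unfluctuated fit is exact, and as $N\to\infty$ the fluctuated fits are unit normal about the input. However, $\|y+G'\|^2/N\to2$, so the replicas are displaced by $L$ and the coverage tends to $\cov_T(L)$, which can be arbitrarily small.

What does suffice is one ensemble of single fits to pseudodata with doubled variance. We denote such a fit by $\hat O_2=\hat O(\mu+\sqrt2\,G,\omega)$, and set $q_2=\PP(\hat O_2\le c)$.

\begin{theorem}\label{th:rep}
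Consider any algorithm and observable with $0<q_2<1$, and any $T>0$.

\emph{(a)} If $\beta\ge0$ satisfies
\begin{equation}\label{eq:beta}
\Phi(\beta/\sqrt2)-\tfrac12\,e^{\beta^2/2-\beta T}\,\Phi(\beta-T)^2\;\ge\;\max(q_2,1-q_2)\;,
\end{equation}
then $\PP(|z|\le T)\ge\cov_T(\beta)$.

\emph{(b)} For general $\kappa$, if $z$ has median $m$ with $|m|\le T$, then $\PP(|z|\le T)\ge\cov_{T/\kappa}(m/\kappa)$.
\end{theorem}

\begin{proof}
As $0<q_2<1$, we have $0<u<1$ everywhere. We first recall why $z$ is 1--Lipschitz~\cite{Salman}. For a unit vector $e$ put $\xi=e\cdot G'$, so that $\partial_eu=\EE[\xi\,h(y+G')]$. The quantity $(h-\mathbf 1_{\xi>-z})(\xi+z)$ is never positive, and its first factor has mean zero. Hence $\partial_eu\le\EE[\xi\,\mathbf 1_{\xi>-z}]=\phi(z)$, which gives $\partial_ez\le1$ and
\begin{equation}\label{eq:lip}
|z(y)-z(y')|\le\|y-y'\|\;.
\end{equation}

Let $\psi(a)=\inf\{s:\PP(z\le s)\ge\Phi(a)\}$. Then $\psi$ is non--decreasing, and $z$ has the distribution of $\psi(g)$, with $g$ a standard normal number. By \eqref{eq:lip}, the $r$--neighbourhood of $\{z\le\psi(a)\}$ lies in $\{z\le\psi(a)+r\}$. Then \eqref{eq:iso} gives $\psi(a+r/\kappa)\le\psi(a)+r$, so $\psi$ is $\kappa$--Lipschitz. Since $\psi(0)=m$, for $|m|\le T$ we have $|\psi(g)|\le T$ whenever $-T-m\le\kappa g\le T-m$. This proves (b).

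For (a) we have $\kappa=1$ and $q_2=\EE u=\EE\,\Phi(\psi(g))$, because $G+G'$ is distributed as $\sqrt2\,G$. Consider
\[
M=\EE\,\Phi\big(\min(g+\beta,T)\big)=\Phi(\beta/\sqrt2)-\int_T^\infty\phi(s)\,\Phi(\beta-s)\,{\rm d}s\;.
\]
For $s\ge T$ we have $\phi(s)\le e^{\beta^2/2-\beta T}\phi(\beta-s)$. Integrating shows that $M$ is at least the left side of \eqref{eq:beta}, so $M\ge\max(q_2,1-q_2)$.

Suppose that $\psi(T-\beta)>T$. As $\psi$ is non--decreasing and 1--Lipschitz, $\psi(a)>\min(a+\beta,T)$ for all $a$. This gives $q_2>M$, a contradiction, so $\psi(T-\beta)\le T$. The same argument for $-\psi(-a)$ and $1-q_2$ gives $\psi(\beta-T)\ge-T$.

It follows that $\{a:|\psi(a)|\le T\}$ is a non--empty closed interval, with possibly infinite ends $a_-\le\beta-T$ and $a_+\ge T-\beta$. Its length is at least $2T$, by the Lipschitz property. The intervals $[a_-+T,a_+-T]$ and $[-\beta,\beta]$ therefore share a point $s$, and
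\[
\PP(|z|\le T)\ge\PP(|g-s|\le T)=\cov_T(s)\ge\cov_T(\beta)\;.\qedhere
\]
\end{proof}

For $T=1$ and $\beta=0.05$ the left side of \eqref{eq:beta} is $0.51410-0.01393>\frac12$, while $\cov_1(0.05)=0.68208$. Thus, \emph{if half of the doubled--variance fits lie below the input, the 68\% replica band has at least 68.2\% coverage, whatever the algorithm}. An unbiased linear fit gives 68.27\%, so this bound is within 0.07 percentage points of the best possible.

For $\beta=0.18$ the left side exceeds $0.5326$, and $\cov_1(0.18)>0.674$. With the 2500 fits used per test in~\cite{Barontini}, any count within 30 of 1250 would therefore certify 67.4\% coverage for an individual observable, at 95\% confidence. In the nested arrangement, 17 successes out of 25 certify only about 50\%. Part (b) supplies a tolerance for replicas: if the errors are underestimated by at most a factor $\kappa$ and the median pull vanishes, the $\kappa\sigma$ band restores 68.27\%.

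A finite number $K$ of replicas is easily included. For $1\le j\le K/2$, the interval from the $j$th smallest to the $j$th largest replica covers if between $j$ and $K-j$ replicas lie at or below $c$. Given $y$, this has a binomial probability $W(z)$ that is even and decreases to zero with $|z|$. The coverage is therefore at least $\int_0^\infty\PP(|z|\le T)\,|W'(T)|\,{\rm d}T$, and Theorem~\ref{th:rep} bounds the integrand wherever its conditions hold.

The same ensemble also bounds the normalised bias $R_b$ of~\cite{Barontini}. Let $\hat O$ now be a vector of $d$ observables with finite variance, $\bar O(y)$ its replica mean and $\bar C$ the replica covariance averaged over $y$. For large ensembles, $R_b^2=\EE[(\bar O-c)^\top\bar C^{-1}(\bar O-c)]/d$.

\begin{proposition}
If $\hat O_2$ has mean $c+\Delta$ and invertible covariance $V$, then
\begin{equation}
R_b^2\le1+\frac2d\,\Delta^\top V^{-1}\Delta\;,
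\end{equation}
with equality for deterministic linear fits.
\end{proposition}

\begin{proof}
We use the projection argument of~\cite{ES}. The conditional means of $\hat O(\mu+G+G',\omega)$ given $G$ and given $G'$ are independent, and both have covariance $B={\rm Cov}\,\bar O$. After centring they are projections of $\hat O$ onto orthogonal subspaces, so $V\ge2B$ as matrices, with equality in the linear case. Since $V=B+\bar C$, we find $\bar C\ge V/2\ge B$. The claim follows from $d\,R_b^2={\rm tr}(\bar C^{-1}B)+\Delta^\top\bar C^{-1}\Delta$.
\end{proof}

For consistent data, non--linearity and seed noise can therefore raise $R_b$ above one only by shifting the mean. This is in keeping with the value $R_b\approx0.9$ found for consistent DIS data in~\cite{Barontini}.

Finally, we compare the sizes of the two kinds of uncertainty, using the classical two--point argument for median--unbiased estimators~\cite{Pfanzagl}. Let the data be $t(\theta_0)$, for some PDF set $\theta_0$ of MSHT form, and take $R=0$. A second set $\theta_1$ then has $\Delta\chi^2=\|t(\theta_1)-t(\theta_0)\|^2$. For any algorithm, evaluate the pull with $c=O(\theta_1)$. By definition $z(t(\theta_1))$ is the median bias $b_1$ of that algorithm for the input $\theta_1$, so \eqref{eq:lip} gives
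\begin{equation}\label{eq:floor}
|z(t(\theta_0))|\le\sqrt{\Delta\chi^2}+|b_1|\;.
\end{equation}
If a neural net has no median bias on these inputs, its $1\sigma$ band on these data must therefore contain the whole MSHT $\Delta\chi^2\le1$ range. In this setting the $T^2=1$ error, which Ref.~\cite{Proc} found to be close to the NNPDF4.0 one on real data, is a floor. Conversely, a set with $\Delta\chi^2\le1$ that has a pull $|z|>1$, as might be sought with scans like those of~\cite{Hopscotch}, is an explicit input on which the net has a median bias of at least $|z|-1$.

These results have definite limits. As in any closure test, the certificate refers to the inputs and the noise model tested. It does not measure the inconsistencies in the real data, and heavy--tailed errors such as those of~\cite{Reader} are outside its scope. It applies to the bands defined here, whose size for MSHT we have not computed, and which can differ from the linearised Hessian band where the fit is strongly non--linear.

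To summarise, the coverage of a PDF uncertainty can be certified by counting the fits that fall on either side of the input. For the fixed parameterisation band \eqref{eq:S} the ordinary fluctuated fits suffice and the bound is sharp. For replicas one ensemble with doubled variance suffices. In both cases the guarantee holds for non--linear fits, for any observable and with no dependence on the number of parameters or data points.

\end{document}
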